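# Effective field theory expansions across the wall of a two-step phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould and Tenkanen described the second step of a two-step phase transition with one effective field theory (EFT) for each phase. Their expansions are limited to homogeneous states, because both EFTs fail inside the wall between the phases. We extend them across the wall. The wall contains a thin, weakly coupled layer whose energy scale is the geometric mean of the heavy and light masses. We match this layer onto a junction term that joins the two EFTs. The surface tension and the free energy of the critical bubble then have strict expansions in quarter powers of the coupling. We derive these through third order, without a thin-wall approximation, together with the logarithm at fourth order. We also obtain a real, gauge-independent resummed expression which fixes the statistical nucleation rate up to a relative error that vanishes at weak coupling. It covers both the supersoft and the semisoft regime, and reduces to the known results for homogeneous phases. For the real-triplet extended Standard Model we give the surface tension in closed form.

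## 1 Introduction

A two-step electroweak phase transition can be strongly first order, and is therefore a candidate source of gravitational waves and of the baryon asymmetry. Predictions require the free energies of the phases, and also the cost of creating a wall between them. The latter controls the nucleation rate exponentially.

At high temperature these quantities are computed in a dimensionally reduced theory [2]. Gould and Tenkanen [1] observed that this theory typically contains further scale hierarchies. For the second step of a two-step transition they built a separate EFT in each phase. They computed the free energies to next-to-next-to-leading order (N2LO) when the transitioning fields are supersoft, and to N5LO when they are soft and the heavy fields are semisoft. Homogeneous thermodynamics has since reached N4LO in gauge-Higgs theories [3], and has been extended to stronger transitions [4].

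EFTs for nucleation are well developed when a single light field describes the whole bubble [5–9]. In the second step this is not so: the field that is light outside the bubble is heavy inside, and conversely. Ref. [1] left the EFT description of such a bubble as an open problem, and we know of no later solution.

In this article we construct that description. There are three main results:

- Eq. (3.6) is a junction term that joins the two EFTs.
- Eqs. (4.1) and (4.5) are strict expansions of the surface tension and of the bubble free energy. Their first correction is of order $(g/\pi)^{1/4}$, whereas the first supersoft correction to homogeneous quantities is of order $g/\pi$.
- Eq. (3.9) is a resummed free energy that includes every order retained in the supersoft expansion of Ref. [1].

The classical problem has close relatives, on which we rely. The same layer occurs at the surface of a type-I superconductor [10,11] and between strongly segregated Bose-Einstein condensates [12]. Its planar expansion is known from those works. Its existence, and its gluing to planar and radial outer solutions, are established rigorously in Refs. [13–15]. What is new here is the action of a curved layer through third order, the analysis of thermal loops, and the resulting description of nucleation. As in Ref. [1], our error estimates come from perturbative power counting and are not rigorous bounds.

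Section 2 identifies the scales in the wall. Section 3 constructs the junction term and the resummed free energy, and Section 4 derives the strict expansions. Section 5 treats the real-triplet model and tests the results, and Section 6 discusses their scope. Loop coefficients and numerical constants are collected in the appendices.

### 1.1 Motivation

Consider two scalar multiplets with $N_x$ and $N_y$ real components and norms $x$ and $y$. The three-dimensional action is

$$
S=\int d^3r\Big[\tfrac14F^2+\tfrac12|D\vec x|^2+\tfrac12|D\vec y|^2+\tfrac12\mu_x^2x^2+\tfrac14\lambda_xx^4+\tfrac12\mu_y^2y^2+\tfrac14\lambda_yy^4+\tfrac12\lambda_px^2y^2\Big].\tag{1.1}
$$

All parameters are those of the 3d theory, with temporal gauge fields absorbed into them. We assume that each phase leaves at most an Abelian gauge group unbroken, and that its spectrum depends only on the norm of the condensed field. The hierarchy of Ref. [1] is $\lambda_x,\lambda_y\ll\lambda_p\sim g_3^2$.

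In the $x$-phase the $y$ multiplet has mass $\sqrt{\lambda_p}\,x$ at leading order, and the vectors have masses $g_{V,x}x$. Integrating them out gives

$$
U_x(x)=\tfrac12\mu_x^2x^2-C_xx^3+\tfrac14\lambda_xx^4,\qquad C_x=\frac1{12\pi}\Big(N_y\lambda_p^{3/2}+2\sum_Vg_{V,x}^3\Big).\tag{1.2}
$$

At the next order the kinetic term acquires the correction (Appendix A)

$$
\frac{\zeta_x}{2x}(\nabla x)^2,\qquad \zeta_x=\frac1{48\pi}\Big(N_y\sqrt{\lambda_p}-22\sum_Vg_{V,x}\Big).\tag{1.3}
$$

The $y$-phase is described by the same formulae with $x\leftrightarrow y$.

In a one-step transition the field approaches zero only on the tail of the bubble, and Eq. (1.3) is integrable. In the second step, as we shall see, it runs towards zero with finite slope in the middle of the wall. Eq. (1.3) then diverges logarithmically, and terms with more derivatives diverge as powers.

A two-field effective potential does not cure this. At $x=y$ the portal contribution to the mass matrix has eigenvalues $3\lambda_px^2$ and $-\lambda_px^2$, so the one-loop potential is complex in the middle of the wall.

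## 2 Thermal scale hierarchies

Let $v_x,v_y\sim v$ be the minima of $U_x$ and $U_y$, and define $P_i=-U_i(v_i)$. We denote the light and heavy masses by $m^2\sim U_i''(v_i)$ and $M^2\sim\lambda_pv^2$. We assume $P_i\sim m^2v^2$, so that both phases lie well below the symmetric point.

**Bulk scales.** There are two small parameters,

$$
\delta\sim\sqrt{m/M},\qquad \varepsilon=\frac{\lambda_p}{4\pi M}.\tag{2.1}
$$

The cubic term contributes of order $\varepsilon M^2$ to $m^2$, so $\varepsilon\lesssim\delta^4$. In terms of the weak coupling $g$ of the parent theory, both regimes of Ref. [1] have $\delta\sim(g/\pi)^{1/4}$. The supersoft regime has $\varepsilon\sim\delta^4$ and the semisoft regime has $\varepsilon\sim\delta^6$.

**The leading-order wall.** A wall of thickness $1/m$ has tension of order $mv^2$. If both fields were of order $v$ across it, the portal term would cost a factor $\delta^{-4}$ more. At leading order, therefore, $xy=0$ everywhere. The two axes join into one variable $s=x-y$, with

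$$
U(s)=\begin{cases}U_x(s),&s>0,\\ U_y(-s),&s<0,\end{cases}\qquad s''+\frac2rs'=U'(s).\tag{2.2}
$$

We take the $x$-phase to be metastable. The bounce of Eq. (2.2), with action $S_0$, crosses $s=0$ at a radius $R$ with slope $k$. The quantity $\frac12s'^2-U$ decreases with $r$ and tends to $P_x$, so $k^2>2P_x$. For a planar wall at coexistence, $k^2=2P_x=2P_y$. Thus $k\sim mv$, and for generic supercooling $R\sim1/m$.

**Junction scale.** At distance $z$ from the crossing, the heavy mass is $\sqrt{\lambda_p}\,k|z|$. It equals the inverse distance when $|z|$ equals

$$
\ell=(\lambda_pk^2)^{-1/4}\sim(mM)^{-1/2},\qquad m\ell\sim\delta.\tag{2.3}
$$

In the supersoft regime $1/\ell\sim(g/\pi)^{5/4}\pi T$, and in the semisoft regime $1/\ell\sim(g/\pi)^{3/4}\pi T$.

Within this layer both fields are of order $k\ell\sim\delta v$, and neither can be integrated out. Its loop expansion parameter is

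$$
\frac{\lambda_p\ell}{4\pi}\sim\frac{\varepsilon}{\delta}\lesssim\delta^3 .\tag{2.4}
$$

The layer is therefore weakly coupled. The fields never reach the symmetric point, and the infrared problem of the unbroken non-Abelian phase [16] does not arise.

## 3 Effective field theory expansions

Define the gauge-invariant action

$$
S_{\rm LO}=S-\Delta S,\qquad \Delta S=\int d^3r\,(C_xx^3+C_yy^3),\tag{3.1}
$$

which reduces to Eq. (1.2) on each axis. We first analyse its saddle points, and then add loops.

### 3.1 The junction layer

In the layer the gradient and portal terms dominate. Setting $x=k\ell\,u(\xi)$ and $y=k\ell\,w(\xi)$, with $\xi=z/\ell$, gives

$$
u''=uw^2,\qquad w''=wu^2,\qquad u'^2+w'^2-u^2w^2=1 .\tag{3.2}
$$

Up to translation and exchange of the fields, this system has a unique positive solution [13]. It satisfies $w(\xi)=u(-\xi)$ and $u'>0$. As $\xi\to+\infty$, both $w$ and $u-\xi-\kappa$ vanish faster than exponentially. We need two constants:

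$$
\kappa=\lim_{\xi\to\infty}(u-\xi)\simeq0.648,\qquad \nu=\int d\xi\,\big[u^2-(\xi+\kappa)_+^2\big]\simeq0.158,\tag{3.3}
$$

where $a_+=\max(a,0)$. Their values follow from Ref. [11], as shown in Appendix B.

Let $J=\int u^2w^2d\xi$, and integrate $u'^2+w'^2$ over $[-L,L]$ with $L$ large. Integration by parts gives $2(L+\kappa)-2J$, while the first integral in Eq. (3.2) gives $2L+J$. Hence $J=2\kappa/3$ and

$$
\int_{-L}^L(u'^2+w'^2)\,d\xi=u(L)+w(-L)-\tfrac43\kappa .\tag{3.4}
$$

The layer is stable despite its negative local squared mass. Write a fluctuation as $(u'f,w'h)$, and use the derivative of Eq. (3.2). The second variation becomes

$$
\int d\xi\,\big[u'^2f'^2+w'^2h'^2-2uwu'w'(f-h)^2\big].
$$

This is non-negative because $u'w'<0$, and it vanishes only for translations.

### 3.2 Joining the two EFTs

The curvature of the bubble can be traded exactly for a mass term. Define

$$
\rho=(r/R)^{2/3},\qquad t=3R\,(r/R)^{1/3},\qquad X=\rho x,\qquad Y=\rho y .
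$$

Then $dr=\rho\,dt$ and $r^2x'^2dr=R^2(\dot X-2X/t)^2dt$. Up to a total derivative and the false-vacuum subtraction,

$$
\begin{aligned}S_{\rm LO}=4\pi R^2\!\int\! dt\,\Big[&\tfrac12\dot X^2+\tfrac12\dot Y^2+\tfrac12\lambda_pX^2Y^2+\tfrac12m_x^2X^2+\tfrac12m_y^2Y^2\\&-\rho\,(C_xX^3+C_yY^3)+\tfrac14\lambda_xX^4+\tfrac14\lambda_yY^4\Big],\end{aligned}\tag{3.5}
$$

where $m_i^2=\rho^2\mu_i^2+2/t^2$. The first three terms are those of the planar layer. Relative to them, within the layer:

- the mass terms are of order $\delta^2$, and their variation with $t$ is of order $\delta^3$;
- the cubic terms are of order $\varepsilon/\delta\lesssim\delta^3$;
- the self-couplings are of order $\delta^4$.

Outside the layer we use the two single-field EFTs, each with a Dirichlet boundary. Let $S_y$ be the on-shell action of the $y$-EFT in $r<r_y$, with $y(r_y)=0$. Let $S_x$ be that of the $x$-EFT in $r>r_x$, with $x(r_x)=0$ and with the false-vacuum action of all space subtracted. The two regions may overlap.

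Write $k_i(r_i)$ for the magnitudes of the boundary slopes in $r$. The slopes in $t$, and the Hamilton-Jacobi relations, are

$$
q_i=(r_i/R)^{4/3}k_i(r_i),\qquad \frac{dS_x}{dt_x}=2\pi R^2q_x^2,\qquad \frac{dS_y}{dt_y}=-2\pi R^2q_y^2 .
$$

We now show that the action of the two-field bounce $\phi_b$, measured from the false vacuum, is

$$
\boxed{\begin{aligned}S_{\rm LO}[\phi_b]&=\operatorname*{ext}_{t_x,t_y,q}\Big\{S_x+S_y+4\pi R^2\big[\tfrac12q^2(t_y-t_x)+W(q)\big]\Big\},\\ W(q)&=-\frac{4\kappa}{3}q^2\ell_q+\frac\nu2\Big(\mu_x^2+\mu_y^2+\frac4{9R^2}\Big)q^2\ell_q^3+O(\delta^3q^2\ell_q),\end{aligned}}\tag{3.6}
$$

where $\ell_q=(\lambda_pq^2)^{-1/4}$ and "ext" denotes the stationary value.

To perform the matching, choose points $t_-<t_+$ on either side of the layer, at distances large compared with $\ell$ and small compared with $1/m$. Fix $Y(t_-)=Y_-$ and $X(t_+)=X_+$. The other field is negligible at each endpoint.

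First keep only the three leading terms of Eq. (3.5). The solution is a layer of slope $q$, with conserved energy $q^2/2$. Its action is the abbreviated action (3.4) minus energy times duration:

$$
\operatorname*{ext}_q\Big[q(X_++Y_-)-\tfrac43\kappa q^2\ell_q-\tfrac12q^2(t_+-t_-)\Big].\tag{3.7}
$$

In the two EFTs the solutions are straight lines. Their actions are the stationary values of $q_yY_--\frac12q_y^2(t_y-t_-)$ and $q_xX_+-\frac12q_x^2(t_+-t_x)$. Add the junction term of Eq. (3.6). Varying $t_x$ and $t_y$ sets $q_x=q_y=q$, and the sum equals Eq. (3.7) precisely when $W=-\frac43\kappa q^2\ell_q$.

Next include the mass terms. To first order, each description changes by the integral of these terms over its unperturbed solution. The full solution has $X=q\ell_qu(\xi)$ and the EFT has $X=q\ell_q(\xi+\kappa)_+$. The difference is $\frac12\nu m_x^2q^2\ell_q^3$, independently of $t_\pm$, and similarly for $Y$. The layer lies at $t=3R[1+O(\delta)]$, where $m_i^2=\mu_i^2+2/(9R^2)$ to the required accuracy. This gives the second term of $W$.

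The remaining perturbations are of relative order $\delta^3$ or smaller in the layer. Outside it, both descriptions obey the same equations. This establishes Eq. (3.6).

### 3.3 Loop corrections

Let $H$ be the Hessian of $S_{\rm LO}$ at $\phi_b$. We add and subtract the resummed terms, as is usual in thermal perturbation theory [17]. Since $\phi_b$ is stationary for $S_{\rm LO}$, we have the identity

$$
S[\phi_b+\chi]=S_{\rm LO}[\phi_b]+\tfrac12\chi H\chi+\Delta S[\phi_b]+\Delta S'\chi+\tfrac12\chi\Delta S''\chi+S_{\rm int}[\chi].\tag{3.8}
$$

Here $S_{\rm int}$ contains the cubic and quartic vertices of the original action. The non-analyticity of $\Delta S$ at the origin thus never enters a vertex. We work in Landau gauge and separate the diagrams into momentum regions [18].

The leading action per unit area is $mv^2\sim mM/(4\pi\varepsilon)$. A heavy loop contributes $M^3/(4\pi m)$ per unit area, a light loop $m^2/4\pi$, and a loop in the layer $\ell^{-2}/4\pi$. Each further heavy loop costs $\varepsilon$, and each further loop in the layer costs $\varepsilon/\delta$. In a heavy diagram, each pair of derivatives or insertion of a light squared mass costs $\delta^4$. The relative sizes are therefore:

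| Region | Contribution | Relative size |
|---|---|---|
| Bulk, momenta $M$ | $L$ loops, $n$ insertions | $\varepsilon^L\delta^{4n-4}$ |
| Bulk, momenta $m$ | one loop | $\varepsilon\delta^2$ |
| Layer, momenta $1/\ell$ | $L$ loops | $\delta\,(\varepsilon/\delta)^L$ |

For $\ell\ll|z|\ll1/m$, each contribution is a power of $z$. Its integral is either dominated by one end or logarithmic, so this range produces no new powers. Error estimates below are understood up to logarithms.

The determinant of $H$ contains all one-loop entries of the table. Its bulk term with $L=1$, $n=0$ equals $-\Delta S$, and cancels the explicit $\Delta S[\phi_b]$. Four kinds of contribution remain.

1. **Heavy diagrams with two or more loops.** In this region, insertions of $\Delta S''$ cancel between propagators and vertices, leaving the diagrams of the original theory. Those insertions already present in the determinant are negligible. Indeed, in the bulk a light scalar enters a heavy one-loop diagram only through derivative mixing with a vector, so they are of order $\varepsilon^2$.

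   The term $L=2$, $n=0$ is the two-loop potential on the relevant axis with vanishing light masses, $V_x^{(2)}(x)$ or $V_y^{(2)}(y)$. It must be kept. The next terms have sizes $\varepsilon^2$ and $\varepsilon^3/\delta^4\lesssim\varepsilon^2$.

2. **Corrections to the light loop.** The heavy one-loop contribution to the light masses is already in $H$. The remaining corrections to masses and kinetic terms have relative size $\varepsilon$. A further light loop costs at most $g_3^2/(4\pi m)\sim\varepsilon/\delta^2$. All these contributions are at most of order $\varepsilon^2$.

3. **Two loops in the layer.** These are of order $\varepsilon^2/\delta$. Continuing $V_x^{(2)}+V_y^{(2)}$ through the layer makes an error of the same order, because its integral there is of order $\lambda_p^2k^2\ell^3/(4\pi)^2$.

4. **The shift of the saddle point.** The source is the sum of $\Delta S'$ and the loop tadpoles. In the bulk its leading part cancels by construction. The remainder has relative size $\varepsilon$, and changes the action at order $\varepsilon^2$.

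   In the layer the source has relative size $\varepsilon/\delta$, and its local second-order effect is $\delta(\varepsilon/\delta)^2$. It acts on the light modes, including the position of the layer, through a change in $W$ of order $\varepsilon mv^2$. This again contributes at order $\varepsilon^2$.

With $\phi_f=(v_x,0)$ the false vacuum, the free energy of the bubble in units of $T$ is therefore

$$
\boxed{\begin{aligned}F&=S_{\rm LO}[\phi_b]+\frac12\ln\left|\frac{\det'H[\phi_b]}{\det H[\phi_f]}\right|+\int d^3r\,\big[\Delta V(\phi_b)-\Delta V(\phi_f)\big]+O\Big(\frac{\varepsilon^2}{\delta}S_0\Big),\\ \Delta V&=C_xx^3+C_yy^3+V_x^{(2)}(x)+V_y^{(2)}(y).\end{aligned}}\tag{3.9}
$$

The determinants include the gauge and ghost sectors, and the prime omits zero modes. The statistical factor of Langer's rate [19] is the integral of $e^{-F}$ over the collective coordinates, per unit volume. The treatment of gauge zero modes for multi-field bounces is described in Ref. [20].

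One collective coordinate deserves comment. The relative orientation of $\vec x$ and $\vec y$ is a flat direction of $S_{\rm LO}$, although it need not be a symmetry. The determinant can then depend on it, and is kept under the integral. The induced squared mass for non-uniform rotations is of order $(\varepsilon/\delta)\ell^{-2}\sim(\varepsilon/\delta^3)m^2$. Its effect is within the stated error.

Since $S_0\sim v^2/m\sim1/(\varepsilon\delta^2)$, the absolute error in $F$ is

$$
O(\varepsilon/\delta^3)=\begin{cases}O\big((g/\pi)^{1/4}\big),&\text{supersoft regime},\\ O\big((g/\pi)^{3/4}\big),&\text{semisoft regime}.\end{cases}\tag{3.10}
$$

This is also the relative error in the statistical rate, and it vanishes at weak coupling. Eq. (3.9) has four further properties.

**Gauge independence.** The determinant is that of a gauge-invariant action at a stationary point, so it does not depend on the gauge fixing [20]. The other terms are fixed functions of the gauge-invariant profiles $x$ and $y$.

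**Reality.** Write $\vec x=x\,\hat n_x$, so that $|D\vec x|^2=(\nabla x)^2+x^2|D\hat n_x|^2$, and similarly for $\vec y$. The potential depends only on the norms. The Hessian thus splits into a radial block and a block built from $\frac14F^2+\frac12x^2|D\hat n_x|^2+\frac12y^2|D\hat n_y|^2$, which is non-negative. For the bounce of least action, the radial block has the usual single negative mode [21]. No other imaginary part occurs.

**Renormalisation scale independence.** By stationarity, the running of the mass parameters changes $S_{\rm LO}[\phi_b]$ by $\frac12\int(\beta_xx^2+\beta_yy^2)$, less its false-vacuum value. The logarithms of $V^{(2)}$ cancel this at every point, including in the layer (Appendix A). The residue is of relative order $\varepsilon^2$.

**Homogeneous limit.** For a constant background there is no layer, and the error improves to $\varepsilon^2$. In the $x$-phase, the heavy scalars contribute

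$$
-\frac{N_y}{12\pi}(M^2+\mu_y^2)^{3/2}=-\frac{N_yM^3}{12\pi}-\frac{N_y\mu_y^2M}{8\pi}-\frac{N_y\mu_y^4}{32\pi M}+\dots,\qquad M^2=\lambda_px^2 .
$$

The first term and the vector loops cancel $C_xx^3$. The other terms are the mass insertions of Ref. [1], and the light determinant gives $-(U_x'')^{3/2}/12\pi$. For $\varepsilon\sim\delta^4$ we recover the supersoft N2LO free energy of Ref. [1]. For $\varepsilon\sim\delta^6$, re-expansion in $\delta^2$ gives the semisoft expansion through N5LO.

## 4 Strict perturbative expansions

Relative to $S_0$, everything in Eq. (3.9) beyond the first term is of order $\varepsilon\lesssim\delta^4$, up to logarithms. The first three corrections therefore follow from Eq. (3.6) alone.

**The logarithm at order $\varepsilon$.** At this order, a logarithm of $\delta$ requires a density proportional to $1/|z|$ between the layer and the bulk. For linear profiles the available terms scale as follows:

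- the mass insertion as $|z|$;
- the two-loop potential as $z^2$, up to its own logarithm;
- the kinetic term (1.3) as $1/|z|$;
- terms with more derivatives, and the loops of massless modes, as $|z|^{-3}$ or faster.

Only the kinetic term contributes. Integrating $\zeta_ik/(2|z|)$ from $\ell$ to $1/m$ on both sides gives $\frac12(\zeta_x+\zeta_y)k\ln(1/\delta)$ per unit area. The divergence found in Section 1.1 is thus cut off by the layer.

**Surface tension.** For a planar wall, energy conservation fixes $q=k=\sqrt{2P}$, where $P=P_x=P_y$. In units of $T$, the tension is

$$
\boxed{\sigma=\sigma_0-\frac{4\kappa}3k^2\ell+\frac\nu2(\mu_x^2+\mu_y^2)k^2\ell^3+\frac{\zeta_x+\zeta_y}2\,k\ln\frac1\delta+O(\delta^4\sigma_0),}\tag{4.1}
$$

where

$$
\sigma_0=\sigma_x+\sigma_y,\qquad \sigma_i=\int_0^{v_i}d\varphi\sqrt{2[U_i(\varphi)+P]} .
$$

There is no term of order $\delta^2$. The logarithm exceeds the remainder only in the supersoft regime.

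All quantities here are evaluated at the leading-order critical temperature $T_0$. To reach the accuracy of Eq. (3.9), one applies that formula per unit area at $T_0$, and includes $(T_c-T_0)\partial_TS_{\rm LO}$ as another first-order insertion. The value of $T_c$ makes the total free-energy density equal on the two sides, and this common value is subtracted.

**Critical bubble.** Varying $t_x$ and $t_y$ in Eq. (3.6) gives $q_x=q_y=q$. Invert these relations, and define the overlap of the two EFT regions and its derivatives:

$$
D(q)=t_y(q)-t_x(q),\qquad D_n=\Big(q\frac d{dq}\Big)^nD\,\Big|_{q=k}.\tag{4.2}
$$

The leading-order bounce is the zero $D(k)=0$. We assume that it is non-degenerate, meaning that $t_i(q)$ are smooth there and $D_1\ne0$. Generically $D_n\sim1/m$. With $\omega_i(r)=d\ln q_i/dr$, the chain rule gives

$$
D_1=\frac1{\omega_y}-\frac1{\omega_x},\qquad D_2=\Big[\frac{\omega_x'}{\omega_x^3}+\frac2{3R\omega_x^2}\Big]-\Big[\frac{\omega_y'}{\omega_y^3}+\frac2{3R\omega_y^2}\Big],\tag{4.3}
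$$

evaluated at $r=R$. Only single-field equations are needed to find these coefficients.

Keep first the leading term of $W$, and set $\theta=\ln(q/k)$ and $h=2\kappa\ell$. Stationarity in $q$ requires $D=he^{-\theta/2}$, whose solution is

$$
\theta=\frac h{D_1}-\frac{D_1+D_2}{2D_1^3}h^2+O(h^3).
$$

At fixed $U_x$ and $U_y$, the stationary value depends on $h$ only through $W=-\frac23hk^2e^{3\theta/2}$. Hence

$$
\frac{dS_{\rm LO}}{dh}=-\frac{8\pi}3R^2k^2\Big[1+\frac{3h}{2D_1}+\frac{3(D_1-2D_2)}{8D_1^3}h^2+O(h^3)\Big].\tag{4.4}
$$

We integrate from $h=0$, add the $\nu$ term at first order, and include the logarithm. The result is

$$
\boxed{\begin{aligned}F=S_0-4\pi R^2k^2\bigg[&\frac{4\kappa}3\ell+\frac{2\kappa^2}{D_1}\ell^2+\frac{2\kappa^3(D_1-2D_2)}{3D_1^3}\ell^3-\frac\nu2\Big(\mu_x^2+\mu_y^2+\frac4{9R^2}\Big)\ell^3\bigg]\\&+2\pi R^2k\,(\zeta_x+\zeta_y)\ln\frac1\delta+O(\delta^4S_0).\end{aligned}}\tag{4.5}
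$$

Every displayed term is real and gauge independent. Unlike the planar tension, the bubble has a correction of order $\delta^2$, which describes the response of the bulk to the junction.

**Nucleation temperature.** Let $T_n$ be defined by a prescribed value of $F$, and let $T_{n,0}$ be the corresponding solution for $S_0$. Expanding Eq. (4.5) gives

$$
T_n=T_{n,0}+\frac{16\pi\kappa}{3}\,\frac{R^2k^2\ell}{dS_0/dT}\,\big[1+O(\delta)\big].\tag{4.6}
$$

When $S_0$ decreases on cooling, the junction makes nucleation occur earlier. This shift is parametrically larger than the loop correction to $T_c$.

## 5 Cosmological phase transitions

### 5.1 The real-triplet extended Standard Model

Let $x$ be the triplet and $y$ the Higgs field. In the notation of Refs. [1,22],

$$
N_x=3,\quad N_y=4,\quad\lambda_x=b_{4,3},\quad\lambda_y=\lambda_3,\quad\lambda_p=a_{2,3}/2 .
$$

We set $g_3'=0$, as in their numerical work. The triplet phase has two vectors of mass $g_3x$, and the Higgs phase has three of mass $g_3y/2$. Thus

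$$
C_x=\frac{\lambda_p^{3/2}+g_3^3}{3\pi},\qquad C_y=\frac{4\lambda_p^{3/2}+g_3^3}{16\pi},\qquad\zeta_x+\zeta_y=\frac{7(\sqrt{\lambda_p}-11g_3)}{48\pi}.\tag{5.1}
$$

At $T_0$, the conditions $U_i'(v_i)=0$ and $U_i(v_i)=-k^2/2$ imply

$$
U_i(\varphi)+P=\frac{k^2}{2}(1-p)^2(1+2p+\gamma_ip^2),\qquad p=\frac\varphi{v_i},\qquad\gamma_i=\frac{\lambda_iv_i^4}{2k^2}.
$$

It follows that $\mu_i^2=(\gamma_i-3)k^2/v_i^2$ and $\sigma_i=kv_if(\gamma_i)$, where

$$
\begin{aligned}f(\gamma)&=\int_0^1dp\,(1-p)\sqrt{1+2p+\gamma p^2}\\&=\frac{\gamma+1}{2\gamma^2}\bigg[(\gamma+1)\sqrt{\gamma+3}-1+\frac{\gamma-1}{\sqrt\gamma}\ln\frac{\gamma+1+\sqrt{\gamma(\gamma+3)}}{1+\sqrt\gamma}\bigg]-\frac{(\gamma+3)^{3/2}-1}{3\gamma}.\end{aligned}
$$

The tension between the triplet and Higgs phases is then

$$
\begin{aligned}\sigma={}&k\big[v_xf(\gamma_x)+v_yf(\gamma_y)\big]-\frac{4\kappa}3\frac{k^{3/2}}{\lambda_p^{1/4}}+\frac\nu2\frac{k^{5/2}}{\lambda_p^{3/4}}\Big[\frac{\gamma_x-3}{v_x^2}+\frac{\gamma_y-3}{v_y^2}\Big]\\&+\frac{7k}{96\pi}\big(\sqrt{\lambda_p}-11g_3\big)\ln\frac1\delta+O(\delta^4\sigma_0).\end{aligned}\tag{5.2}
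$$

The two-loop potentials needed for Eq. (3.9) are given in Appendix A.

### 5.2 Two analytic tests

**An exact wall.** Consider the classical problem with $C_i=0$, $\lambda_x=\lambda_y=\lambda$ and $\mu_i^2=-\lambda v^2$. Then $\gamma_i=1$, $f=2/3$ and $\sigma_0=4kv/3$. With $K=\lambda_p/\lambda$, Eq. (4.1) becomes

$$
\frac\sigma{\sigma_0}=1-\kappa(2K)^{-1/4}-\tfrac32\nu(2K)^{-3/4}+\dots\tag{5.3}
$$

At $K=3$ the equations for $x\pm y$ decouple [23]. The exact wall has $x+y=v$ and $x-y=v\tanh(\sqrt{\lambda/2}\,vz)$, which gives $\sigma/\sigma_0=1/2$. The successive truncations of Eq. (5.3) are $1$, $0.586$ and $0.524$.

This value of $K$ is realistic. Tree-level couplings at the two benchmark points of Ref. [1] give $\lambda_p/\sqrt{\lambda_x\lambda_y}\approx3$ and $6$. Eq. (5.3) then suggests that the junction lowers the tension by roughly 40% or more. This is only an indication for the full model, but it shows that the junction cannot be neglected.

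**The thin-wall limit.** For $mR\gg1$, the bulk actions are

$$
S_y=4\pi r_y^2\sigma_y-\tfrac{4\pi}3r_y^3P_y,\qquad S_x=4\pi r_x^2\sigma_x+\tfrac{4\pi}3r_x^3P_x .
$$

The Hamilton-Jacobi relations give $k_y^2=2P_y-4\sigma_y/r_y$ and $k_x^2=2P_x+4\sigma_x/r_x$. To leading order in $1/(mR)$, Eq. (4.3) then yields

$$
D_1=-\frac{9\sigma_0}{8k^2},\qquad D_2=\frac{9\sigma_0}{32k^2}.
$$

Using $S_0=4\pi R^2\sigma_0/3$ and $W_1=-4\kappa k^2\ell/3$, the $\kappa$ terms of Eq. (4.5) become

$$
S_0+4\pi R^2\Big[W_1+\frac{W_1^2}{\sigma_0}+\frac{W_1^3}{3\sigma_0^2}\Big]=S_0\Big(1+\frac{W_1}{\sigma_0}\Big)^3 .
$$

This is the required scaling $F\propto\sigma^3$. It checks the second- and third-order $\kappa$ terms independently.

## 6 Discussion

The two EFTs of Ref. [1] can be joined within perturbation theory, because the layer in which they fail is itself weakly coupled. A calculation for the second step can proceed as follows:

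1. Construct the leading-order potential on each axis, including its cubic term.
2. For the strict expansion, solve the single-field problem (2.2), and apply Eq. (4.1) or (4.5).
3. For the rate including its statistical prefactor, solve the two-field equations of $S_{\rm LO}$, and apply Eq. (3.9).

The last step uses two-loop information only on the axes, where it is already known. It also requires no choice between the supersoft and semisoft regimes, which should simplify parameter scans. Since $\delta$ is not very small for realistic couplings, Eq. (3.9) is preferable for precision work.

Several limitations remain. We have not evaluated the determinant in Eq. (3.9) numerically, so the explicit expansions stop at the fourth-order logarithm. We have made no comparison with lattice data. For homogeneous phases we reproduce the orders of Ref. [1], and do not reach those of Ref. [3]. The expansion in $\delta$ fails near a triple point, where $k\to0$ and the symmetric phase can enter the wall. Finally, we have considered neither the dynamical factor in the rate nor nucleation seeded by defects.

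A lattice measurement of the tension between the triplet and Higgs phases would provide a direct test, through the quarter-power term of Eq. (5.2).

## A Loop coefficients with doublet and triplet fields

**Kinetic terms.** A real scalar of mass $M(\varphi)$ contributes $-\frac12(\partial_\varphi M^2)^2B(p)$ to the self-energy, where

$$
B(p)=\frac{\arctan(p/2M)}{4\pi p}=\frac1{8\pi M}-\frac{p^2}{96\pi M^3}+\dots
$$

The coefficient of $\frac12(\nabla\varphi)^2$ therefore changes by $(\partial_\varphi M)^2/(48\pi M)$.

For a vector of mass $M$ in Landau gauge, the bubble has the numerator $2-\sin^2\alpha$, where $\alpha$ is the angle between the two loop momenta. Its $p^2$ coefficient is

$$
-\frac2{96\pi M^3}-\frac23\,\frac1{8\pi M^3}=-\frac5{48\pi M^3},
$$

which is ten times the scalar value. The vector-Goldstone vertex $2\chi A\cdot\nabla M$ contributes $-2(\nabla M)^2\cdot\frac23\cdot\frac1{4\pi M}$ to the Lagrangian, which is $-32$ times the scalar value. The total is $-22$, giving Eq. (1.3). For SU(2) with a doublet this yields $-11g_3/(16\pi\varphi)$, in agreement with Ref. [3].

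**Two-loop potentials.** We take these from Appendix A.1 of Ref. [1], with vanishing light masses and $g_3'=0$. Terms proportional to $\lambda_iM^2$ are of relative order $\varepsilon^2$ and are dropped. Define

$$
G(a,M)=6M^2+4aM-a^2+2(4M^2-a^2)\ln\frac{\Lambda_3}{a+2M},
$$

where $\Lambda_3$ is the renormalisation scale. With $M_x=\sqrt{\lambda_p}\,x$ and $M_y=\sqrt{\lambda_p}\,y$,

$$
\begin{aligned}(4\pi)^2V_x^{(2)}={}&-2g_3^4x^2-4\lambda_p^2x^2\Big(\frac12+\ln\frac{\Lambda_3}{2M_x}\Big)+\frac{g_3^2}8\big[2G(g_3x,M_x)+G(0,M_x)\big],\\(4\pi)^2V_y^{(2)}={}&\frac{3g_3^4y^2}{64}\Big(11-42\ln\frac32+34\ln\frac{\Lambda_3}{g_3y}\Big)-3\lambda_p^2y^2\Big(\frac12+\ln\frac{\Lambda_3}{2M_y}\Big)+\frac{3g_3^2}4G\Big(\frac{g_3y}2,M_y\Big).\end{aligned}
$$

Their derivatives with respect to $\ln\Lambda_3$ are $-\frac12\beta_xx^2$ and $-\frac12\beta_yy^2$, with

$$
(4\pi)^2\beta_x=g_3^4-6g_3^2\lambda_p+8\lambda_p^2,\qquad(4\pi)^2\beta_y=-\tfrac{39}{16}g_3^4-12g_3^2\lambda_p+6\lambda_p^2 .
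$$

These are the beta functions $d\mu_i^2/d\ln\Lambda_3$ of Ref. [22], up to terms containing $\lambda_x$ or $\lambda_y$. This is the cancellation used in Section 3.3.

## B The constants of the layer

Consider a superconductor with coherence length $\xi_c$, Ginzburg-Landau parameter $\kappa_{\rm GL}$ and condensation energy density $P$. The tension of its interface with the normal phase is [10,11]

$$
\frac{\sigma}{2P\xi_c}=\frac{2\sqrt2}3-1.02817\,\kappa_{\rm GL}^{1/2}-0.13307\,\kappa_{\rm GL}^{3/2}+\dots
$$

This is the classical planar problem with $x$ the condensate, $y$ the vector potential, and no potential for $y$. Its parameters are $k^2=2P$, $\mu_x^2=-\xi_c^{-2}$, $\mu_y^2=0$ and $\ell=2^{1/4}\xi_c\kappa_{\rm GL}^{1/2}$. Comparison with Eq. (4.1) gives

$$
\tfrac43\,2^{1/4}\kappa=1.02817,\qquad2^{-1/4}\nu=0.13307,
$$

from which the values in Eq. (3.3) follow.
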